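\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptions}[theorem]{Assumptions}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\Op}{\textup{Op}}
\newcommand{\ii}{\textup{i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bX}{\mathbf X}

\title{Quantum reflections from an arbitrary comb:\\ Ohm's law and anomalous dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Lindblad dynamics for a quantum particle on the line that moves among $\delta$-scatterers and receives frictionless momentum kicks. The scatterers have a minimal spacing and bounded strengths $\alpha_n$, and are otherwise arbitrary. No adiabatic or weak-coupling limit is taken. If the decoherence rate grows at least like a power of the distance, we show that the particle moves asymptotically like a random walk on a chain of resistors $\alpha_n^2$, run with a clock determined by its momentum. When the $\alpha_n^2$ have a positive mean density, the position divided by $t^{5/4}$ converges in law to an explicit mixture of Gaussians. This holds for every initial state and for each fixed array, including arrays whose Hamiltonian has pure point spectrum. Sparse arrays produce every exponent between $5/4$ and $3/2$. For kicks of finite total rate, we obtain the same limit law in almost every centered random Kronig--Penney model, and the exponent $5/4$ for every array of positive density.
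\end{abstract}

\section{Introduction}

This article determines the long-time motion of a noisy quantum particle among point scatterers that are placed in an essentially arbitrary way. The array may be periodic, quasi-periodic, sparse, or one fixed sample of disorder. In the last case the Hamiltonian alone typically has pure point spectrum~\cite{DKS}, while the noise alone spreads the particle over distances $t^{3/2}$~\cite{FLM,HKOS}. We show that when both act, the scatterers behave as resistors in series.

It helps to begin with a classical model. A particle with velocity $2p$ receives symmetric momentum kicks with total variance $\sigma$ per unit time. At the point $x_n$ it is reflected with probability $\alpha_n^2/(\alpha_n^2+4p^2)$, which is the quantum value for an isolated potential $\alpha_n\delta$. The odds of reflection, $\alpha_n^2/4p^2$, are Landauer's resistance of the scatterer~\cite{Landauer}. For classical particles these resistances add. Suppose that the sum of the $\alpha_n^2$ per unit length is $\nu$. A particle with momentum $\pm p$ then diffuses with variance $8|p|^3/\nu$ per unit time. Reflections do not change $|p|$, so its position $\bX_T$ should satisfy
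\begin{equation}\label{Law}
T^{-5/4}\,\bX_T\ \Longrightarrow\ \sqrt{\frac8\nu}\int_0^1|B_s|^{3/2}\,dW_s ,\qquad T\to\infty .
\end{equation}
Here $B$ and $W$ are independent Brownian motions with variances $\sigma s$ and $s$.

In the quantum model the state is a density matrix on $L^2(\R)$ that solves
\begin{equation}\label{Model}
\frac{d}{dt}\rho_t=-\ii[H,\rho_t]-\frac{\sigma_0}{2}\big[X,[X,\rho_t]\big]+\int_\R dv\,j(v)\big(e^{\ii vX}\rho_te^{-\ii vX}-\rho_t\big),
\end{equation}
\[
H=P^2+\sum_{n\in\Z}\alpha_n\delta(X-x_n).
\]
We assume that $\sigma_0\ge0$, that $j\geq0$ is even, and that $\sigma:=\sigma_0+\int j(v)v^2dv$ is positive and finite. The total rate $\int j$ may be infinite. The double commutator is the decoherence term of Joos and Zeh~\cite{JZ}, and the noise as a whole is of the covariant type studied by Holevo~\cite{Holevo}. We write $\bX_T$ for a random variable with the position distribution of $\rho_T$.

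Clark introduced this model for the periodic Dirac comb, with $\sigma_0=0$ and $\int j<\infty$. In~\cite{Clark1} he took an adiabatic limit and found a law of the form~\eqref{Law} for the resulting classical process. In~\cite{Clark2} he proved that a fast quantum particle diffuses on intermediate time scales, again in an adiabatic regime. Both papers use Bloch theory and trace the effect to Bragg reflections, and~\cite{Clark1} asks what happens for other singular potentials. For disordered media, the closest rigorous result that we know is due to Fr\"ohlich and Schenker~\cite{FS}. They show that noise destroys Anderson localization on a lattice. Their kinetic energy is bounded, their result is averaged over the disorder, and the motion is ordinary diffusion. We know of no earlier limit theorem for~\eqref{Model} with a non-periodic array.

Our results are as follows.
\begin{itemize}
\item Suppose that $\sigma_0>0$, or more generally that the decoherence rate grows like some power of the distance. Then~\eqref{Law} holds for \emph{every} array with a density $\nu>0$. The arrangement of the scatterers leaves no other trace.
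\item For such noises a comparison with a resistor chain holds without any density assumption. It yields a continuum of other exponents.
\item For Clark's noise, \eqref{Law} holds for almost every realization of independent centered strengths on a lattice.
\item For every noise in~\eqref{Model} and every array of positive density, the scale of $\bX_T$ is $T^{5/4}$ up to a factor $\sqrt{\log T}$. The lower bound is time-averaged.
\end{itemize}
We do not treat arrays without a minimal spacing, or convergence of moments. For finite-rate noise in an array with Bragg peaks we determine only the exponent. The constant in~\cite{Clark2} depends on $\int j$, so the constant in~\eqref{Law} is not expected to be correct in that case.

We now describe the mechanism. That dephasing should restore the addition of resistances is a familiar idea in physics~\cite{Buttiker}. The difficulty is one of precision. The velocity is of order $T^{1/2}$, and a spurious drift of order $T^{1/4}$ would already change~\eqref{Law}. We construct observables that solve the Heisenberg equation exactly near each scatterer, and Landauer's formula appears as the matching condition. The kernel of such an observable has a \emph{wake} along each line $x+y=2x_n$. The wake describes the coherence between a transmitted and a reflected wave, and the noise damps it. Errors arise where a wake meets another scatterer. These errors are not small enough in norm, but they lie away from the diagonal $x=y$. The state has little weight there, because coherence produces entropy and the entropy can grow only logarithmically.

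This use of entropy follows ideas of Nash~\cite{Nash} and of Guo, Papanicolaou and Varadhan~\cite{GPV}; see also~\cite{BDKY}. The observables are perturbed test functions in the sense of Kurtz~\cite{Kurtz}.

Section~\ref{SecPre} defines the dynamics, and Section~\ref{SecMain} states the results and reduces them to one estimate. Sections~\ref{SecEntropy}--\ref{SecRandom} prove that estimate. Section~\ref{SecBounds} derives the bounds for general noise, and Section~\ref{SecClassical} treats the classical process.

\section{Preliminary discussion}\label{SecPre}

\subsection{The Hamiltonian}

An \emph{array} is a sequence $(x_n,\alpha_n)_{n\in\Z}$ with $x_0\le0<x_1$ and
\[
\ell_n:=x_{n+1}-x_n\ge1,\qquad 0<|\alpha_n|\le\bar\alpha,\qquad \sum_{n>0}\alpha_n^2=\sum_{n<0}\alpha_n^2=\infty .
\]
Any other minimal spacing reduces to this one by a dilation. We identify a sequence $(F_n)$ with the function equal to $F_n$ on the \emph{cell} $[x_n,x_{n+1})$. The \emph{resistance} $m$ is the sequence with $m_0=0$ and $m_n-m_{n-1}=\alpha_n^2$. The array has \emph{density} $\nu$ if $m(x)/x\to\nu$ as $|x|\to\infty$. A stationary ergodic array has a density almost surely.

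The Sobolev inequality on unit intervals gives
\begin{equation}\label{Sobolev}
\sum_n|\phi(x_n)|^2\le C\|\phi\|\,\|\phi\|_{H^1}.
\end{equation}
Thus $H$ is defined by its quadratic form on $H^1(\R)$, with $P^2\le2H+C$ and $H\le2P^2+C$.

\subsection{The dynamics}

The noise in~\eqref{Model} multiplies the kernel $\rho(x,y)$ by $-\psi(x-y)$, where
\[
\psi(z)=\frac{\sigma_0}2z^2+\int_\R dv\,j(v)(1-\cos vz).
\]
We write $\psi K$ for the kernel $\psi(x-y)K(x,y)$, and similarly for other functions of $x-y$. We have
\begin{equation}\label{Psi}
c\min(z^2,1)\le\psi(z)\le\frac\sigma2z^2,\qquad \lim_{z\to0}\frac{\psi(z)}{z^2}=\frac\sigma2,\qquad \sqrt{\psi(z+z')}\le\sqrt{\psi(z)}+\sqrt{\psi(z')}.
\end{equation}
The lower bound uses the Riemann--Lebesgue lemma, and the last inequality follows from Minkowski's inequality.

The noise has \emph{index} $\beta\in[0,1)\cup(1,2]$ if $\psi(z)\ge c|z|^\beta$ for $|z|\ge1$. Every noise has index $0$, and $\sigma_0>0$ gives index $2$. Put
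\[
\kappa=\max\Big(\frac{1-\beta}{2(1+\beta)},\,0\Big).
\]
Thus $\kappa=\frac12$ for $\beta=0$, and $\kappa<\frac12$ otherwise.

For $\epsilon>0$, let $\rho^\epsilon_t$ evolve by $H$ and receive kicks $e^{\ii vX}$ at the times of a Poisson process of rate $1/\epsilon$. The kicks are independent, with $\E e^{\ii vz}=e^{-\epsilon\psi(z)}$, and we average over kicks and times. This is~\eqref{Model} with $\psi$ replaced by the bounded function $\psi_\epsilon=(1-e^{-\epsilon\psi})/\epsilon$.

\begin{lemma}\label{LemDyn}
As $\epsilon\to0$, $\rho_t^\epsilon$ converges in trace norm to a density matrix $\rho_t$. The map $\rho_0\mapsto\rho_t$ is a trace-norm contraction. If $\Tr[(X^2+P^2)\rho_0]<\infty$, then
\begin{equation}\label{Moments}
\Tr[P^2\rho^\epsilon_t]\le C\big(1+t+\Tr[P^2\rho_0]\big),\qquad
\Tr[X^2\rho^\epsilon_t]^{\frac12}\le\Tr[X^2\rho_0]^{\frac12}+2\int_0^t\Tr[P^2\rho^\epsilon_s]^{\frac12}ds ,
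\end{equation}
and the resulting bounds also hold for $\rho_t$.
\end{lemma}

\begin{proof}
By contractivity we may assume finite moments. Since $e^{-\ii vX}He^{\ii vX}=H+2vP+v^2$, each kick raises the mean energy by $\sigma\epsilon$. Kicks commute with $X$, and $\ii[H,X]=2P$. This proves~\eqref{Moments}, which makes the $\rho^\epsilon_t$ precompact in trace norm.

Let $\chi_R$ be a smooth cutoff to $|X|\le R$ on the scale $R$, and put $D=\chi_R(\rho^\epsilon-\rho^{\epsilon'})\chi_R$. Then $\dot D=-\ii[H,D]-\psi_\epsilon D+e$ in the mild sense. On bounded time intervals, \eqref{Moments} gives
\[
\|e\|_2\le C/R+\sup_{|z|\le 2R}|\psi_\epsilon-\psi_{\epsilon'}|,\qquad \|\rho^\epsilon-\rho^{\epsilon'}-D\|_2\le C/R .
\]
The homogeneous equation is contractive in the Hilbert--Schmidt norm $\|\cdot\|_2$. Letting $\epsilon,\epsilon'\to0$ and then $R\to\infty$ proves convergence.
\end{proof}

This limit is our solution of~\eqref{Model}. For bounded $\psi$, the same estimate shows that it is the usual solution, as in~\cite{Clark2}.

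\subsection{A classical dynamics}\label{SecChain}

Let $Y_s$ be the continuous-time Markov chain on the cells that starts at $0$ and has generator
\[
(\cQ F)_n=\frac{(\nabla F)_{n+1}-(\nabla F)_n}{\ell_n},\qquad (\nabla F)_n=\frac{F_n-F_{n-1}}{\alpha_n^2}.
\]
Since $\cQ m=0$, the process $m(Y_s)$ is a martingale. Its jumps are bounded, and its variance rate is at most $2\bar\alpha^2$. In particular $Y$ does not explode.

The semigroup $e^{s\cQ}$ fixes $m$. Like any birth and death semigroup, it also preserves monotonicity. Applying this to $\|\nabla F\|_\infty m\pm F$ gives
\begin{equation}\label{Gradient}
\|\nabla e^{s\cQ}F\|_\infty\le\|\nabla F\|_\infty .
\end{equation}
For an initial momentum $p_0$ we run the chain with the independent clock
\[
\tau_T=4\int_0^T|p_0+B_t|^3dt .
\]

\subsection{Some notational conventions}

For a kernel $K(x,y)$ we put $z=x-y$ and $\bar x=(x+y)/2$. We write
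\[
\check f(z)=\frac1{2\pi}\int_\R f(p)e^{\ii pz}dp,\qquad \Op(f)(x,y)=\frac1{2\pi}\int_\R f(\bar x,p)e^{\ii pz}dp .
\]
For integers $s\ge0$, the \emph{box norm} $[K]_s$ is the supremum of $\int_J(|K(x,y)|+|K(y,x)|)dy$ over all $x$ and all unit intervals $J$ with $s\le\mathrm{dist}(x,J)<s+1$. Schur's test gives $\|K\|\le C\sum_s[K]_s$. Throughout, $\zeta$ is a smooth even function that is nonincreasing in $|z|$, equals $1$ for $|z|\le\frac18$, and vanishes for $|z|\ge\frac14$.

\section{Statements of the main results with proof sketches}\label{SecMain}

Fix any density matrix $\rho_*$, and take $\rho_0=e^{\ii p_0X}\rho_*e^{-\ii p_0X}$. The number $p_0$ may depend on the final time $T$. Put
\[
N=\sqrt T+|p_0| .
\]
All limits are as $T\to\infty$. By Lemma~\ref{LemDyn} and density, we may assume in the proofs that $\Tr[(X^2+P^2)\rho_*]<\infty$. Then, for $t\le T$,
\begin{equation}\label{MomentsII}
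\Tr[P^2\rho_t]\le CN^2,\qquad \Tr[X^2\rho_t]\le CN^6 .
\end{equation}

\subsection{The limit laws}

\begin{assumptions}\label{Ass}
One of the following holds.
\begin{enumerate}[(A)]
\item The noise has an index $\beta>0$. The array is arbitrary.
\item $\sigma_0=0$, $\int j<\infty$ and $x_n=n$. The $\alpha_n$ are a realization of independent, identically distributed, bounded, nonzero random variables with mean zero. Conclusions are asserted for almost every realization.
\end{enumerate}
\end{assumptions}

\begin{theorem}\label{ThmMain}
Suppose that Assumptions~\ref{Ass} hold and that the array has density $\nu>0$.
\begin{enumerate}
\item If $p_0=0$, then~\eqref{Law} holds.
\item If $p_0=T^{1/\gamma}$ with $1<\gamma<2$, then $(Tp_0^3)^{-1/2}\,\bX_T\Longrightarrow\mathcal N(0,8/\nu)$.
\end{enumerate}
\end{theorem}

Part (2) is the regime of~\cite{Clark2}, now without periodicity and without an adiabatic parameter. Both parts follow from a comparison theorem that needs no density.

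\begin{theorem}\label{ThmCompare}
Suppose that Assumptions~\ref{Ass} hold. In case (A) the array may depend on $T$, with $\bar\alpha$ fixed. In case (B) read $\kappa=0$. Let $M=M(T)$ satisfy, for some $\varepsilon_0>0$ and all large $T$,
\begin{equation}\label{Range}
N^{\varepsilon_0}\big(N^2+N^{1+\kappa}\sqrt T\big)\le M\le TN^2 .
\end{equation}
Let $F=F^{(T)}$ be real sequences with $\|F\|_\infty+M\|\nabla F\|_\infty\le C$ and
\begin{equation}\label{Equi}
\lim_{\epsilon\to0}\ \limsup_{T\to\infty}\ \sup_{s\le\epsilon TN^3}\|e^{s\cQ}F-F\|_\infty=0 .
\end{equation}
Then $\Tr[\rho_TF(X)]-\E\big[F_{Y_{\tau_T}}\big]\to0$.
\end{theorem}

For $M=\sqrt{TN^3}$, condition~\eqref{Equi} is automatic, by the variance bound for $m(Y)$.

For a Radon measure $\mu$ on $\R$ with full support, let $Z^\mu$ be the diffusion with generator $\frac d{d\mu}\frac d{dy}$ started at $0$. It is taken independent of $B$.

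\begin{corollary}\label{CorSparse}
Let $\beta>1$, $p_0=0$, $\alpha_n=1$ and $\frac23<\theta<1$. Put $L=T^{5/(2+2\theta)}$ and $\tau=4\int_0^1|B_s|^3ds$.
\begin{enumerate}
\item If $x_n=\mathrm{sgn}(n)|n|^{1/\theta}$, then $\bX_T/L\Longrightarrow\mathrm{sgn}(Z^\mu_\tau)|Z^\mu_\tau|^{1/\theta}$, where $\mu(dy)=\theta^{-1}|y|^{1/\theta-1}dy$.
\item Let $x_0=0$, and let the $\ell_n$ be independent and identically distributed with $\mathbb P(\ell_n>x)\sim x^{-\theta}$. After averaging over the array, $m(\bX_T)/L^\theta\Longrightarrow Z^\mu_\tau$, where $\mu$ is the Stieltjes measure of a two-sided $\theta$-stable subordinator.
\end{enumerate}
\end{corollary}

The exponent $5/(2+2\theta)$ takes every value in $(\frac54,\frac32)$. In Part (2), $Z^\mu$ is the singular diffusion of~\cite{FIN}; compare~\cite{KK}.

The next theorem holds for every noise in~\eqref{Model}.

\begin{theorem}\label{ThmBounds}
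Let the array have density $\nu>0$, let $p_0=0$, and let $\omega=\omega(T)\to\infty$. Then
\[
\mathbb P\Big(|\bX_T|>\omega\,T^{5/4}\sqrt{\log T}\Big)\to0,\qquad
\frac1T\int_0^T\mathbb P\Big(|\bX_t|\le\frac{T^{5/4}}{\omega\sqrt{\log T}}\Big)dt\to0 .
\]
\end{theorem}

\subsection{The main estimate}

Let $M,\Theta\ge1$. Let $f=(f_n)$ be a sequence of real even functions of $p$, and put $g=\nabla f$ and $q=\cQ f$. We call $f$ \emph{admissible} if the functions
\[
f_n(N\,\cdot),\qquad Mg_n(N\,\cdot),\qquad \Theta q_n(N\,\cdot),\qquad n\in\Z,
\]
lie in a fixed bounded subset of the Schwartz space. Constants may depend on this set, on $\bar\alpha$, on the noise and on $\rho_*$. Define
\[
\cG f=\frac\sigma2\partial_p^2f+4|p|^3\cQ f .
\]

\begin{proposition}\label{PropMain}
Consider any array and any noise of index $\beta$. Let $f(t)$ be continuously differentiable on $[0,T]$, with $f(t)$ and $T\partial_tf(t)$ admissible. Then
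\begin{multline}\label{Master}
\Big|\Tr[\rho_T\Op f(T)]-\Tr[\rho_0\Op f(0)]-\int_0^T\Tr\big[\rho_t\Op(\partial_tf+\cG f)\big]dt\Big|\\
\le o(1)+C\Big(\frac{TN^2}{\Theta}+\frac{N^2\log N}M+\frac{N^{1+\kappa}\sqrt{T\log N}}M\Big).
\end{multline}
In case (B), if $\Theta\ge MN$, the factor $N^\kappa$ may be replaced by $\sqrt{\log N}$. The constant then depends on the realization.
\end{proposition}

The proof has three steps.
\begin{enumerate}[(I).]
\item \textbf{Entropy.} The integral over $[0,T]$ of the off-diagonal weight of $\sqrt{\rho_t}$ is $O(\log N)$.
\item \textbf{Local solutions.} We correct $\Op(f)$ near the diagonal by an exact solution for each single scatterer.
\item \textbf{Wakes.} We continue these solutions away from the diagonal. What remains is controlled by (I).
\end{enumerate}

We also need two simple facts about the end points. For admissible $f$, the kernel of $\Op(f)-f_0(P)$ is bounded by $CM^{-1}(1+|x|)N(1+N|z|)^{-2}$. Hence
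\begin{equation}\label{Start}
\Tr[\rho_0\Op f]=f_0(p_0)+O(1/N+1/M).
\end{equation}
Next let $f_n=F_ne^{-\epsilon p^2/N^2}$, where $\|F\|_\infty+M\|\nabla F\|_\infty\le C$. Since $|F(\bar x)-F(x)|\le C(1+|z|)/M$, the operator $\Op f$ is within $C_\epsilon/M$ of $F(X)e^{-\epsilon P^2/N^2}$. By~\eqref{MomentsII},
\begin{equation}\label{End}
\big|\Tr[\rho_T\Op f]-\Tr[\rho_TF(X)]\big|\le C\sqrt\epsilon+C_\epsilon/M .
\end{equation}

\begin{proof}[Proof of Thm.~\ref{ThmCompare}]
Put $\Theta=TN^3$ and fix $\epsilon,\delta\in(0,1)$. Take a probability density $\chi_0\in C_c^\infty(0,1)$, and set
\[
\phi(s)=\int\chi_0(s')\,e^{(s+\epsilon s')\Theta\cQ}F\,ds',\qquad s\ge0 .
\]
Then $\partial_s\phi=\Theta\cQ\phi$. Moving derivatives onto $\chi_0$ and using~\eqref{Gradient} gives
\[
\|\partial_s^k\phi\|_\infty+M\|\nabla\partial_s^k\phi\|_\infty\le C_{k,\epsilon}.
\]
With $h(\xi)=e^{-\epsilon\xi^2}$ and $\varpi(\xi)=(\xi^2+\delta^2)^{3/2}$, define
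\[
f(t,p)=\E\Big[h\Big(\frac{p+B_{T-t}}N\Big)\,\phi\Big(\frac4T\int_0^{T-t}\varpi\Big(\frac{p+B_r}N\Big)dr\Big)\Big].
\]
This function is even in $p$. By the Markov property it solves
\[
\partial_tf+\frac\sigma2\partial_p^2f+4N^3\varpi(p/N)\,\cQ f=0 .
\]

The variable $\sup_{r\le T}|B_r|/N$ has bounded moments of all orders. Differentiating under the expectation therefore shows that $f$ and $T\partial_tf$ are admissible for fixed $\epsilon$ and $\delta$. The bounds on the first two $p$-derivatives are uniform in $\delta$.

The function $|\xi|^3-\varpi(\xi)$ and its first two derivatives are $O(\delta(1+\xi^2))$. Thus the kernel of $\Op(\partial_tf+\cG f)$ is at most $C_\epsilon\delta T^{-1}N(1+N|z|)^{-2}$, and its norm is at most $C_\epsilon\delta/T$. By~\eqref{Range}, we have $\Theta\ge MN$ and the right side of~\eqref{Master} tends to zero. With~\eqref{Start} and~\eqref{End}, this gives
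\[
\limsup_{T\to\infty}\big|\Tr[\rho_T\phi(0)(X)]-f_0(0,p_0)\big|\le C\sqrt\epsilon+C_\epsilon\delta .
\]
Moreover, $f_0(0,p_0)$ is within $C\epsilon+C_\epsilon\delta$ of $\E[\phi(0)_{Y_{\tau_T}}]$. Let $\delta\to0$ and then $\epsilon\to0$. By~\eqref{Equi}, $\phi(0)$ may be replaced by $F$ in this limit.
\end{proof}

\section{Entropy production}\label{SecEntropy}

For a density matrix $\rho$, let $S(\rho)=-\Tr[\rho\log\rho]$ and
\[
\cE(\rho)=\iint\psi(x-y)\,|\sqrt\rho\,(x,y)|^2\,dx\,dy .
\]
Let $\cE_\epsilon$ be the same expression with $\psi_\epsilon$ in place of $\psi$. Write $D(\rho\|\rho')$ for the relative entropy. We use three known facts.
\begin{enumerate}[(a)]
\item $D(\rho\|\rho')\ge\|\sqrt\rho-\sqrt{\rho'}\|_2^2$; see~\cite{CL}.
\item For a bounded operator $U$, the map $\rho\mapsto\Tr[\sqrt\rho\,U\sqrt\rho\,U^*]$ is concave~\cite{Lieb}.
\item $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1$; see~\cite{PS}.
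\end{enumerate}

\begin{lemma}\label{LemEntropy}
$\displaystyle\int_0^T\cE(\rho_t)\,dt\le C\log N$.
\end{lemma}

\begin{proof}
Consider one kick of the $\epsilon$-dynamics. Put $\rho^v=e^{\ii vX}\rho e^{-\ii vX}$ and $\bar\rho=\E\rho^v$. Then $\E\sqrt{\rho^v}=e^{-\epsilon\psi}\sqrt\rho$. By (a), and because the mean minimizes the mean square distance,
\[
S(\bar\rho)-S(\rho)=\E\,D(\rho^v\|\bar\rho)\ge\E\big\|\sqrt{\rho^v}-\E\sqrt{\rho^v}\big\|_2^2=2\epsilon\,\cE_{2\epsilon}(\rho).
\]

Let $\tilde\rho_t$ be the state conditioned on the Poisson times. Its entropy is constant between these times. Summing over them and taking expectations gives
\[
2\int_0^T\E\,\cE_{2\epsilon}(\tilde\rho_t)\,dt\le\E\,S(\tilde\rho_T)\le S(\rho^\epsilon_T).
\]
The functional $\cE_{2\epsilon}$ is convex by (b). We may therefore replace $\E\,\cE_{2\epsilon}(\tilde\rho_t)$ by $\cE_{2\epsilon}(\rho_t^\epsilon)$.

The Gibbs variational principle for $X^2+P^2$ gives $S(\rho)\le C+\log\Tr[(X^2+P^2)\rho]$. For $\rho^\epsilon_T$ this is at most $C\log N$, by~\eqref{Moments}. Now let $\epsilon\to0$, using (c) and Fatou's lemma.
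\end{proof}

\begin{lemma}\label{LemOff}
Suppose that $|R(x,y)|\le\sqrt{\psi(x-y)}\,r(x,y)$, where $r\ge0$ is a symmetric kernel with summable box norms. Put
\[
\Omega(y)=\int dx\;r(x,y)\int_{|y'-y|\le2}dy'\,r(x,y').
\]
Then, for a bounded operator $R$ and any density matrix $\rho$,
\[
|\Tr[\rho R]|\le2\sqrt{\cE(\rho)\,\Tr[\rho\,\Omega(X)]}+C\|r\|\,\cE(\rho).
\]
\end{lemma}

\begin{proof}
Let $s(x,y)=|\sqrt\rho\,(x,y)|$, so that $|\rho(x,y)|\le\int s(x,w)s(w,y)\,dw$. The subadditivity in~\eqref{Psi} and the symmetry of $r$ give
\[
|\Tr[\rho R]|\le2\iiint\sqrt{\psi(x-w)}\,s(x,w)\,r(x,y)\,s(y,w)\,dx\,dy\,dw\le2\sqrt{\cE(\rho)}\;\|r\circ s\|_2 ,
\]
where $\circ$ denotes the operator product.

Split $s=s_0+s_1$, where $s_0$ is the restriction of $s$ to $|y-w|\le1$. By~\eqref{Psi}, $\|r\circ s_1\|_2\le C\|r\|\sqrt{\cE(\rho)}$. By the Cauchy--Schwarz inequality,
\[
\big|(r\circ s_0)(x,w)\big|^2\le\int dy\;r(x,y)\,s(y,w)^2\int_{|y'-y|\le2}dy'\,r(x,y').
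\]
The integral of the right side over $x$ and $w$ is $\Tr[\rho\,\Omega(X)]$.
\end{proof}

\section{Construction of the test observables}\label{SecTest}

\begin{lemma}\label{LemTest}
There is a linear map $f\mapsto A=A[f]$ from admissible sequences to bounded self-adjoint operators with the following properties.
\begin{enumerate}
\item $A$ maps $L^2$ into $H^1$, the kernel $\psi A$ has summable box norms, and
\[
\|A-\Op f\|\le C(1/N+N^2/M).
\]
\item As forms on $H^1$, $\ \ii[H,A]-\psi A=\Op(\cG f)+R_0+R_1+R_2$, where
\begin{align}
\|R_0\|&\le o(N^{-2})+C\big(N^2/\Theta+M^{-1}\log N\big),\label{R0}\\
\big[R_1/\sqrt\psi\,\big]_s&\le CNM^{-1}(1+s)^{-\beta/2}\big(1+sN^{-1/(1+\beta)}\big)^{-2},\label{R1}\\
|\langle\phi,R_2\phi\rangle|&\le CN^{3/2}\Theta^{-1}\|\phi\|_{H^1}^{1/2}\|\phi\|^{3/2}.\label{R2}
\end{align}
\end{enumerate}
\end{lemma}

We first replace $\check f_n(z)$ by $\zeta(2z)\check f_n(z)$. This operation commutes with $\nabla$ and $\cQ$, and it preserves admissibility. It changes the three rescaled families by $O(N^{-10})$ in every Schwartz seminorm, which is within the stated errors. We may thus assume that $\check f_n$ and $\check g_n$ vanish for $|z|\ge\frac18$.

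Write $V=\sum_n\alpha_n\delta_{x_n}$. On continuous kernels, the commutator $\ii[H,\cdot\,]$ acts in the sense of distributions as
\[
\cA=\ii(H_x-H_y)=-2\ii\,\partial_{\bar x}\partial_z+\ii\big(V(x)-V(y)\big).
\]

We use one estimate for oscillatory integrals. Let $0<\mu\le2$, and suppose that
\[
|(p\partial_p)^ka(p)|\le p^\mu(1+p/N)^{-4}\qquad\text{for }p>0,\ k\le4 .
\]
Then
\begin{equation}\label{Osc}
\Big|\int_0^\infty a(p)e^{\ii ps}dp\Big|\le C\Phi_\mu(s),\qquad\Phi_\mu(s):=N^{\mu+1}(1+N|s|)^{-\mu-1}.
\end{equation}
For $N|s|\le1$ this is the trivial bound. Otherwise, split the integral smoothly at $p=1/|s|$ and integrate the outer part by parts four times. Since the $x_n$ are separated, every unit interval $J$ satisfies
\begin{equation}\label{OscSum}
\int_J\sum_n\Phi_\mu(s+2x_n)\,ds\le CN^\mu .
\end{equation}

\subsection{Near the diagonal}

In this subsection $|z|\le\frac14$. Fix $n$, and put $u=x-x_n$, $v=y-x_n$ and $\lambda=\alpha_n/2p$. For $p>0$ define
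\[
\Lambda_p=\ii\sin p(u-v)+\lambda\big(e^{-\ii p|u|}\sin pv+e^{\ii p|v|}\sin pu\big)+\lambda^2\big(\sin p|u|\,\sin pv+\sin pu\,\sin p|v|\big).
\]
This kernel is continuous and Hermitian. It solves $-\partial_u^2\Lambda_p=p^2\Lambda_p$ for $u\ne0$. At $u=0$ its value is $(\lambda-\ii)\sin pv$, and its $u$-derivative jumps by $2p\lambda(\lambda-\ii)\sin pv$. These are the matching conditions for $\alpha_n\delta(u)$. By Hermiticity they also hold in $v$, so $\Lambda_p$ commutes with the Hamiltonian of the single scatterer.

Next let $b=(f_n+f_{n-1})/2$, and for $s\geq0$ put
\[
d(s)=-\frac{\alpha_n}2\int_s^\infty e^{-\alpha_n(s'-s)/2}\,\check b(s')\,ds' .
\]
Then $2d'=\alpha_n(\check b+d)$. This is the matching condition for the kernel $\check b(z)+d(|u|+|v|)$, which solves the wave equation off the lines $u=0$ and $v=0$. Also $|d(s)|\le C(1+Ns)^{-4}$, and $d(s)=0$ for $s\ge\frac18$.

It follows that
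\[
K_n=\check b(z)+d(|u|+|v|)+\frac2\pi\int_0^\infty p^2g_n(p)\Lambda_p\,dp
\]
satisfies $\cA K_n=0$ wherever no other scatterer is met. Elementary trigonometry gives
\[
\frac2\pi\int_0^\infty p^2g_n\Lambda_p\,dp=\Op(2p|p|g_n)+D_n ,
\]
where
\begin{equation}\label{Dn}
D_n=\begin{cases}
\pm\frac12\alpha_n^2\big(\check g_n(z)-\check g_n(u+v)\big)-\alpha_n\check g_n'(u+v),&\pm u>0\text{ and }\pm v>0,\\[1mm]
\Xi_n(\bar x)-\dfrac{\ii\alpha_n}\pi\displaystyle\int_0^\infty pg_n(p)\cos pz\,dp,&u>0>v,
\end{cases}
\end{equation}
and
\[
\Xi_n(\bar x)=\frac{\ii\alpha_n}\pi\int_0^\infty pg_n(p)\,e^{-2\ii p(\bar x-x_n)}dp .
\]
The remaining quadrant is given by Hermiticity.

We have $b+\frac12\alpha_n^2g_n=f_n$ and $b-\frac12\alpha_n^2g_n=f_{n-1}$. Therefore
\[
K_n=\begin{cases}\Op(f_n+2p|p|g_n),&\bar x>x_n+\frac18,\\ \Op(f_{n-1}+2p|p|g_n),&\bar x<x_n-\frac18 .\end{cases}
\]
This is Landauer's relation between the current and the jump across a scatterer.

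Let $g(\bar x,p)$ be the piecewise linear interpolation of the values $g(x_n,p)=g_n(p)$. Its slope on the $n$th cell is $q_n$. With $x_n$ the scatterer nearest to $\bar x$, define
\[
K=K_n+E,\qquad E=\Op\big(2p|p|\,(g(\bar x,p)-g_n(p))\big).
\]
Away from the scatterers, $K=\Op(f+2p|p|g)$. Thus the definitions for neighboring $n$ agree, and $K$ is Lipschitz. We obtain
\begin{equation}\label{AK}
\cA K=\Op(4|p|^3q)+\ii\big(V(x)-V(y)\big)E .
\end{equation}
From~\eqref{Osc} and~\eqref{Dn},
\begin{equation}\label{KBound}
|K-\Op f|\le C(1+N|u|+N|v|)^{-4}+\frac CM\big(\Phi_2(z)+\Phi_1(z)+\Phi_1(u+v)\big).
\end{equation}
For $\frac18\le z\le\frac14$, the support assumption and~\eqref{Dn} give
\begin{equation}\label{KGlue}
\partial_{\bar x}K=\Op(2p|p|q)+\sum_n\Xi_n'(\bar x)\,1_{\{|\bar x-x_n|<z/2\}} .
\end{equation}

\subsection{The wakes}

We now work in the region $z\ge\frac18$ and extend all kernels by Hermiticity. The wakes are built from plane waves that have been adjusted at each scatterer:
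\[
w_p(x)=e^{-\ii px}+\sum_k\alpha_ke^{-\ii px_k}\,\frac{\sin p|x-x_k|}{2p}\,\zeta(x-x_k).
\]
This function satisfies all the matching conditions. Put $w_p^{(1)}=w_p'+\ii pw_p$ and $w_p^{(2)}=(H-p^2)w_p$. Then
\begin{equation}\label{w2}
w_p^{(2)}(x)=\sum_k\alpha_ke^{-\ii px_k}\Big(|\zeta'(x-x_k)|\cos p(x-x_k)-\zeta''(x-x_k)\frac{\sin p|x-x_k|}{2p}\Big).
\end{equation}

Call a function of $(x,p)$ \emph{elementary} if it is a sum of boundedly many terms $\vartheta(x)p^{-k}e^{\ii p\varphi(x)}$ of the following kind: $k\in\{0,1\}$, $|\vartheta|\le C$, and $\varphi$ is piecewise linear with slopes $\pm1$ and boundedly many pieces in each unit interval. The functions $w_p$, $w_p^{(1)}$, $w_p^{(2)}$ and $p\,(w_p-e^{-\ii px})$ are elementary.

Let $\Upsilon(z)=\int_0^z\psi$. A \emph{term of order $\mu$} is a kernel
\[
\sum_n\int_0^\infty a_n(x,y,p)\,e^{2\ii px_n}\,e(x,p)\,\tilde e(y,p)\,dp ,
\]
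where $e$ and $\tilde e$ are elementary and
\[
|(p\partial_p)^ka_n|\le CM^{-1}p^\mu(1+p/N)^{-6}e^{-c\Upsilon(z)/p},\qquad k\le4 .
\]
Since $\Upsilon(z)\ge c$, the exponential absorbs negative powers of $p$. In particular, a term of order $\mu$ is also of every higher order. Furthermore,
\[
(1+p/N)^{-2}e^{-c\Upsilon/p}\le C(1+\Upsilon/N)^{-2}.
\]
By~\eqref{Osc} and~\eqref{OscSum}, a term $R$ of order $\mu\in(0,2]$ therefore satisfies
\begin{equation}\label{Order}
[R]_s\le CM^{-1}N^\mu\big(1+\Upsilon(s)/N\big)^{-2}\le CM^{-1}N^\mu\big(1+sN^{-1/(1+\beta)}\big)^{-2}.
\end{equation}

The following product rule will be used several times. Let $e(x)$ and $\tilde e(y)$ each be $w_p$ or $\overline{w_p}$, with leading parts $e^{\ii\varsigma px}$ and $e^{\ii\tilde\varsigma py}$, where $\varsigma,\tilde\varsigma=\pm1$. For $a\in C^2$,
\begin{multline}\label{Product}
\cA(a\,e\tilde e)=2p\,(\varsigma\partial_xa-\tilde\varsigma\partial_ya)\,e\tilde e+\ii a\,\big(e^{(2)}\tilde e-e\,\tilde e^{(2)}\big)\\
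-2\ii\big(\partial_xa\;e^{(1)}\tilde e-\partial_ya\;e\,\tilde e^{(1)}\big)-\ii\,(\partial_x^2a-\partial_y^2a)\,e\tilde e .
\end{multline}

Define
\begin{equation}\label{Wake}
W=\sum_n\int_0^\infty a_n(z,p)\,e^{2\ii px_n}w_p(x)w_p(y)\,dp,\qquad a_n=\frac{\ii\alpha_n}\pi\,pg_n(p)\,\Gamma(z,p),
\end{equation}
with $\Gamma=e^{-\Upsilon(z)/4p}$. This is a term of order $1$, and its first derivatives are of order $2$.

We have $-4p\,\partial_za_n=\psi a_n$. The first term in~\eqref{Product} therefore cancels $\psi W$, and the last term vanishes. Thus
\begin{multline}\label{WakeRes}
(\cA-\psi)W=\sum_n\int_0^\infty e^{2\ii px_n}\Big(\ii a_n\big(w_p^{(2)}(x)w_p(y)-w_p(x)w_p^{(2)}(y)\big)\\
-2\ii\,\partial_za_n\big(w_p^{(1)}(x)w_p(y)+w_p(x)w_p^{(1)}(y)\big)\Big)dp .
\end{multline}
Integrating $\psi(z)\le2\psi(s)+2\psi(z-s)$ over $0\le s\le z$ gives $\psi(z)\le4\Upsilon(z)/z$. So $\partial_za_n$ obeys the same bounds as $a_n$, and~\eqref{WakeRes} is a finite sum of terms of order $1$. The same inequality and~\eqref{Order} show that $\psi W$ has summable box norms.

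\subsection{Proof of Lemma~\ref{LemTest}}

Set $A=\zeta K+(1-\zeta)W$, where $\zeta=\zeta(z)$. This kernel is Hermitian and continuous, and $A$ and $\partial_xA$ have summable box norms. Part (1) follows from~\eqref{KBound} and from~\eqref{Order} with $\mu=1$.

For Part (2), it suffices to compute with distributions, because $C_c^\infty$ is dense in $H^1$. We have
\[
\cA A-\psi A=\zeta\cA K-\psi\zeta K+(1-\zeta)(\cA-\psi)W-2\ii\zeta'\,\partial_{\bar x}(K-W).
\]
We treat the four terms in order.

\medskip\noindent(i). Use~\eqref{AK}. The kernel of $\Op(4|p|^3q)$ is at most $CN\Theta^{-1}\Phi_2(z)$. Removing the factor $\zeta$ from it therefore costs $O(N/\Theta)$ in norm, and we put this error in $R_0$.

Let $R_2=\ii(V(x)-V(y))\zeta E$. On the line $x=x_n$ we have $|E|\le C\Theta^{-1}|z|\Phi_2(z)$. Thus the functions $(\zeta E)(x_n,\cdot)$ have $L^2$ norms at most $CN^{3/2}/\Theta$. Their supports are disjoint. The Cauchy--Schwarz inequality and~\eqref{Sobolev} now give~\eqref{R2}.

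\medskip\noindent(ii). We have $\Op(\frac\sigma2\partial_p^2f)=-\frac\sigma2z^2\Op f$. By~\eqref{Psi} and dominated convergence, this differs from $-\psi\Op f$ by $o(N^{-2})$ in norm.

It remains to treat $\psi\zeta(K-\Op f)$. Multiplied by $z^2$, the first three majorants in~\eqref{KBound} have norms $O(N^{-3})$, $O(M^{-1}\log N)$ and $O(M^{-1})$. Their contributions go into $R_0$. The fourth majorant has box norm $O(N/M)$ and is supported in $|z|\le\frac14$. Its contribution still carries the factor $\psi$, and it goes into $R_1$.

\medskip\noindent(iii). By~\eqref{WakeRes}, \eqref{Order} and the lower bound on $\psi$, the third term satisfies~\eqref{R1}.

\medskip\noindent(iv). The last term is supported in $\frac18\le|z|\le\frac14$. In $\partial_{\bar x}W$ we may replace $w_p'$ by $-\ii pw_p$, and then $w_p$ by $e^{-\ii px}$, at the cost of terms of order $1$. In this region $|(p\partial_p)^k(\Gamma-1)|\le C/p$. By~\eqref{Osc} with $\mu=1$, replacing $\Gamma$ by $1$ costs a kernel of box norm $O(N/M)$. What remains is $\sum_n\Xi_n'(\bar x)$.

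Compare this sum with~\eqref{KGlue}. The terms with $|\bar x-x_n|\ge\frac1{16}$ sum to $O(1/M)$, by~\eqref{Osc} with $\mu=2$. The kernel $\Op(2p|p|q)$ is $O(1/\Theta)$ in this region, and we put it in $R_0$. Everything else satisfies~\eqref{R1}. \qed

\subsection{Proof of Proposition~\ref{PropMain} for general arrays}\label{SecProofMain}

Let $A=A[f(t)]$. Duhamel's formula for the $\epsilon$-dynamics gives
\[
\frac d{dt}\Tr[\rho_t^\epsilon A]=\Tr\big[\rho^\epsilon_t\big(A[\partial_tf]+\ii[H,A]-\psi_\epsilon A\big)\big].
\]
Insert Lemma~\ref{LemTest} and integrate in time. By~\eqref{R2} and~\eqref{Moments}, $R_2$ contributes $O(TN^2/\Theta)$, uniformly in $\epsilon$. All other operators are bounded, and $\psi_\epsilon A\to\psi A$ in norm. We may therefore let $\epsilon\to0$.

Part (1) of Lemma~\ref{LemTest} replaces $A[f]$ and $A[\partial_tf]$ by $\Op f$ and $\Op(\partial_tf)$. The resulting errors are within the right side of~\eqref{Master}. So is the contribution of $R_0$, because $T\le N^2$.

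For $R_1$, apply Lemma~\ref{LemOff}, taking for $r$ the symmetrization of $|R_1|/\sqrt\psi$. By~\eqref{R1},
\[
\|r\|\le\frac{CN^2}M,\qquad \|\Omega\|_\infty\le\frac{CN^2}{M^2}\sum_{s\ge0}(1+s)^{-\beta}\big(1+sN^{-1/(1+\beta)}\big)^{-4}\le\frac{CN^{2+2\kappa}}{M^2}.
\]
Lemma~\ref{LemEntropy} and the Cauchy--Schwarz inequality in time now give
\[
\int_0^T|\Tr[\rho_tR_1]|\,dt\le\frac{CN^{1+\kappa}\sqrt{T\log N}}M+\frac{CN^2\log N}M .
\]
This proves~\eqref{Master}. \qed

\section{Kicks of finite rate in a random comb}\label{SecRandom}

We now prove the last assertion of Proposition~\ref{PropMain}. In case (B) we have $c\le\psi\le C$ and $\Upsilon(z)\asymp z$ for $z\ge\frac18$. The wakes then have length $N$, and we must follow them through one more scattering.

Both $\alpha_n$ and $\alpha_n\alpha_{n+k}$ are bounded martingale differences in $n$. By Azuma's inequality and the Borel--Cantelli lemma, almost surely there is a $C$ such that, for all $n_0\in\Z$ and $J,k\ge1$,
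\begin{equation}\label{Azuma}
\Big|\sum_{n=n_0+1}^{n_0+J}\alpha_n\Big|+\Big|\sum_{n=n_0+1}^{n_0+J}\alpha_n\alpha_{n+k}\Big|\le C\sqrt{J\log(2+|n_0|+J+k)}.
\end{equation}
Fix such a realization. Call a term \emph{small} if it is of order $1$, and is also of order $\frac12$ with its constant multiplied by $\sqrt{\log(N+|x|+|y|)}$. Terms of order $0$ are small.

\subsection{The leading error}

Put $\eta=\frac12|\zeta'|$ and $U(x)=\sum_k\alpha_k\eta(x-k)$. By~\eqref{w2},
\[
w_p^{(2)}(x)=\sum_k\alpha_k\,\eta(x-k)\big(e^{-\ii px}+e^{\ii p(x-2k)}\big)+p^{-1}(\text{elementary}).
\]
Since $\psi$ is bounded, $\partial_za_n$ has order $0$. Up to terms of order $0$, the error~\eqref{WakeRes} is therefore $S_1+S_2+S_3$, where
\begin{align*}
S_1&=\ii\sum_n\int_0^\infty a_n(z,p)\big(U(x)-U(y)\big)e^{-2\ii p(\bar x-n)}dp,\\
S_2&=\ii\sum_{n,k}\int_0^\infty a_n(z,p)\,\alpha_{n+k}\,\eta(x-n-k)\,e^{\ii p(z-2k)}dp,\\
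S_3&=-\ii\sum_{n,k}\int_0^\infty a_n(z,p)\,\alpha_{n-k}\,\eta(y-n+k)\,e^{-\ii p(z-2k)}dp .
\end{align*}

In $S_1$, set $\bar x=n$ in the amplitude and insert the factor $\zeta(\bar x-n)$. In $S_2$ and $S_3$, set $z=2k$ in the amplitude and insert the factor $\zeta(z-2k)$; then only $k\ge1$ remains. Call the results $S_1',S_2',S_3'$.

In $S_2$ and $S_3$, at most one $n$ contributes for given $x$, $y$ and $k$. Hence each change is bounded by
\[
CM^{-1}(1+z/N)^{-2}\sum_{k\in\Z}\min(1,|s_k|)\,\Phi_1(s_k),
\]
where $s_k=2\bar x-2k$ for $S_1$ and $s_k=z-2k$ for $S_2$ and $S_3$. The box norms of this kernel are at most $CM^{-1}(1+s/N)^{-2}\log N$.

\subsection{The second correction}

Define
\begin{align*}
\Sigma_n(z)&=\int_0^z\big(U(n+s/2)-U(n-s/2)\big)ds,\\
b_k^+(\bar x,p)&=\frac{\ii}{2p}\sum_na_n(2k,p)\,\alpha_{n+k}\int_{\bar x}^\infty e^{-\psi(2k)(s-\bar x)/2p}\,\eta(s-n)\,ds,\\
b_k^-(\bar x,p)&=-\frac{\ii}{2p}\sum_na_n(2k,p)\,\alpha_{n-k}\int_{-\infty}^{\bar x}e^{-\psi(2k)(\bar x-s)/2p}\,\eta(s-n)\,ds .
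\end{align*}
In the definition of $A$, replace $W$ by $W+W_1+W_2+W_3$, where
\begin{align*}
W_1&=\sum_n\zeta(\bar x-n)\int_0^\infty\frac{\ii\Sigma_n(z)}{4p}\,a_n(z,p)\,e^{2\ii pn}\,w_p(x)w_p(y)\,dp,\\
W_2&=\sum_{k\ge1}\zeta(z-2k)\int_0^\infty b_k^+(\bar x,p)\,e^{-2\ii pk}\,\overline{w_p(x)}\,w_p(y)\,dp,\\
W_3&=\sum_{k\ge1}\zeta(z-2k)\int_0^\infty b_k^-(\bar x,p)\,e^{2\ii pk}\,w_p(x)\,\overline{w_p(y)}\,dp .
\end{align*}

These three terms are small. For $W_1$, \eqref{Azuma} gives
\[
|\Sigma_n(z)|\le C\min\big(z,\sqrt{z\log(2+|n|+z)}\big),
\]
and the factor $\Gamma$ converts each power of $z$ into the same power of $p$.

For $W_2$, write $b^+_k=-\frac1{2\pi}\Gamma(2k,p)\sum_n\alpha_n\alpha_{n+k}\omega_n$. Here $\omega_n$ is $g_n(p)$ times the integral over $s$, and it vanishes for $n<\bar x-1$. For $p\ge1$, the weights and their $(p\partial_p)$-derivatives are bounded by
\[
CM^{-1}(1+p/N)^{-9}e^{-c(n-\bar x)/p}.
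\]
Summing absolute values shows that $W_2$ has order $1$. Apart from boundedly many $n$ near $\bar x$, the increments $\omega_{n+1}-\omega_n$ obey the same bound with an extra factor $1/p+1/N$. This uses $g_{n+1}-g_n=q_n$ and $\Theta\ge MN$. Summation by parts and~\eqref{Azuma} then bound the sum and its derivatives by
\[
CM^{-1}(1+p/N)^{-8}\sqrt{p\log(2+|\bar x|+p+k)} .
\]
For $p\le1$ the sum is $O(1/M)$, and $\Gamma(2k,p)$ supplies any power of $p$. Thus $W_2$ is small. The argument for $W_3$ is the same.

The amplitudes were chosen so that
\begin{gather*}
(-4p\partial_z-\psi)\Big(\frac{\ii\Sigma_n}{4p}a_n\Big)=-\ii\Sigma_n'a_n,\\
\big(\pm2p\partial_{\bar x}-\psi(2k)\big)b_k^\pm=\mp\ii\sum_na_n(2k,p)\,\alpha_{n\pm k}\,\eta(\bar x-n).
\end{gather*}
These equations also show that the first spatial derivatives of the amplitudes are small. So are the mixed derivatives $\partial_{\bar x}\partial_z$, since one of the two derivatives falls on the cutoff. By~\eqref{Product},
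\[
(\cA-\psi)W_i=-S_i'+\text{small terms},\qquad i=1,2,3 .
\]
The small terms include the one with the factor $\psi(z)-\psi(2k)$. They also include those produced by replacing $w_p$ with its leading part.

Finally, the factor $1-\zeta(z)$ produces the term $2\ii\zeta'\partial_{\bar x}W_1$. It has order $1$ and is supported in $|z|\le\frac14$.

\subsection{Conclusion}

All added terms have order $1$, so Lemma~\ref{LemTest} remains true for the new $A$, with $\beta=0$. In particular $\|r\|\le CN^2/M$. In addition, if $J$ is a unit interval at distance $s$ from $x$, then~\eqref{Order} with $\mu=\frac12$ gives
\[
\int_Jr(x,y)\,dy\le\frac CM\Big(N1_{\{s\le1\}}+\sqrt{N\log(N+|x|+s)}\;(1+s/N)^{-2}\Big).
\]
Hence $\Omega(y)\le CN^2M^{-2}\log(N+|y|)$. By~\eqref{MomentsII}, $\Tr[\rho_t\Omega(X)]\le CN^2M^{-2}\log N$. The argument of Section~\ref{SecProofMain} now gives~\eqref{Master} with $\sqrt{\log N}$ in place of $N^\kappa$. \qed

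\section{Bounds for a general noise}\label{SecBounds}

\begin{proof}[Proof of Thm.~\ref{ThmBounds}]
Use Proposition~\ref{PropMain} with $\beta=0$, $\kappa=\frac12$ and $N=\sqrt T$. Fix an even $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

\medskip\noindent(i). Let $M=\sqrt\omega\,T^{5/4}\sqrt{\log T}$ and $\Theta=M^2$. The sequence $f_n=\chi(m_n/M)e^{-\epsilon p^2/N^2}$ is admissible, and
\[
T\|\Op(\cG f)\|\le C\epsilon+C_\epsilon TN^3/M^2 .
\]
The right side of~\eqref{Master} tends to zero. By~\eqref{Start} and~\eqref{End},
\[
\liminf\Tr[\rho_T\,\chi(m(X)/M)]\ge1-C\sqrt\epsilon .
\]
Since $\epsilon$ is arbitrary and $m(x)\sim\nu x$, the first assertion follows.

\medskip\noindent(ii). We may assume $\omega\le\log T$. Put $M=T^{5/4}$, $L=M/(\omega\sqrt{\log T})$ and $\Theta=ML$. Write $\langle K\rangle=T^{-1}\int_0^T\Tr[\rho_tK]\,dt$ and $\chi_L=\chi(X/L)$. We must show that $\langle\chi_L^2\rangle\to0$.

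Let $G(y)=\int_0^y\chi^2$. Define $F$ by $F_0=0$ and $(\nabla F)_n=M^{-1}G(x_n/L)\chi(x_n/M)$. Then $F$ is uniformly bounded. Because the density is positive, the cells that meet the support of $\chi(\cdot/L)$ have length $o(L)$. Hence $\Theta\cQ F=\chi^2(\cdot/L)+o(1)$ uniformly.

Apply~\eqref{Master} to $f_n=F_ne^{-p^2/N^2}$, and multiply by $\Theta/TN^3=L/M$. With $a(\xi)=|\xi|^3e^{-\xi^2}$, this gives
\[
\big|\big\langle\Op\big(\chi^2(\bar x/L)\,a(p/N)\big)\big\rangle\big|\le CLM^{-1}\sqrt{\log T}+o(1)=o(1).
\]
The operator on the left is within $O(1/LN)$ of $\chi_La(P/N)\chi_L$. Thus $\langle\chi_La(P/N)\chi_L\rangle\to0$.

To control low momenta, let $b(\xi)=\chi^2(\xi/\epsilon)$ and $h(\xi)=\chi(\xi)\int_0^\xi\int_0^{\xi'}b$. Then $h=O(\epsilon)$ and $h''=b+O(\epsilon)$. The sequence $f_n=h(p/N)$ is admissible for every $M$ and $\Theta$. So~\eqref{Master} gives $\langle b(P/N)\rangle\le C\epsilon+o(1)$. Commuting $\chi_L$ with $\sqrt b\,(P/N)$ gives the same bound for $\langle\chi_Lb(P/N)\chi_L\rangle$.

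Finally, $1\le C_\epsilon a(\xi)+b(\xi)+\epsilon\xi^2$, and $\langle\chi_LP^2\chi_L\rangle\le CN^2$. Therefore $\limsup\langle\chi_L^2\rangle\le C\epsilon$ for every $\epsilon$.
\end{proof}

\section{Limit theorems for the classical process}\label{SecClassical}

The following lemma is a form of Stone's theorem~\cite{Stone}.

\begin{lemma}\label{LemStone}
Let $LM=TN^3$ and $M\to\infty$. Suppose that the measures $\mu_T=L^{-1}\sum_n\ell_n\delta_{m_n/M}$ converge vaguely to a Radon measure $\mu$ with full support. Then $Z^T_s=m_{Y_{sLM}}/M$ converges in law to $Z^\mu$, locally uniformly in $s$. Moreover, \eqref{Equi} holds for $F_n=G(m_n/M)$ whenever $G\in C_c^\infty(\R)$.
\end{lemma}

\begin{proof}
The chain $Z^T$ has generator $\frac d{d\mu_T}\frac d{dy}$. It is therefore the time change of a Brownian motion with generator $d^2/dy^2$ by the inverse of $t\mapsto\int l(t,y)\mu_T(dy)$, where $l$ is the local time. The local time is continuous and compactly supported in $y$. These functionals thus converge almost surely to the one for $\mu$, which is continuous, strictly increasing and unbounded. Their inverses converge locally uniformly, and hence so do the processes. The same is true for any convergent sequence of starting points.

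If~\eqref{Equi} failed, there would be a subsequence, starting points $y_T$ and times $s_T\to0$ with $|\E_{y_T}G(Z^T_{s_T})-G(y_T)|\ge c$. If the $y_T$ have a bounded subsequence, this contradicts the convergence just proved, since $Z^\mu$ is continuous. If $|y_T|\to\infty$, the chain can reach the support of $G$ only through an atom of $\mu_T$ near one of two fixed points outside that support. The strong Markov property at that atom reduces this case to the bounded one.
\end{proof}

Suppose now that the hypotheses of Lemma~\ref{LemStone} and~\eqref{Range} hold, and that $\tau_T/TN^3$ converges in law to $\tau$. Theorem~\ref{ThmCompare} then gives $\E\,G(m(\bX_T)/M)\to\E\,G(Z^\mu_\tau)$ for every $G\in C_c^\infty$. That is,
\begin{equation}\label{Final}
m(\bX_T)/M\Longrightarrow Z^\mu_\tau .
\end{equation}

\begin{proof}[Proof of Thm.~\ref{ThmMain}]
Take $L=M=\sqrt{TN^3}$. In both parts, $T/N$ grows like a power of $N$. Since $\kappa<\frac12$, condition~\eqref{Range} holds. The density assumption gives $\mu(dy)=dy/\nu$, so $Z^\mu$ is a Brownian motion with variance $2\nu s$. Since $m(x)\sim\nu x$, \eqref{Final} shows that $\bX_T/M$ converges to a conditionally Gaussian variable with variance $2\tau/\nu$.

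In Part (1), $M=T^{5/4}$ and $\tau=4\int_0^1|B_s|^3ds$. In Part (2), $N/p_0\to1$ and $\tau=4$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{CorSparse}]
Take $M=L^\theta$, so that $LM=T^{5/2}$. Here $\kappa=0$ and $N=\sqrt T$. Condition~\eqref{Range} holds because $5\theta/(2+2\theta)>1$ when $\theta>\frac23$.

In Part (1), $\mu_T$ converges to the stated measure and $m(x)\sim\mathrm{sgn}(x)|x|^\theta$. The claim follows from~\eqref{Final}.

In Part (2), the stable limit theorem shows that $\mu_T$ converges in law to $\mu$, which has full support almost surely. Along any sequence $T\to\infty$, Skorokhod's representation theorem lets us realize this convergence almost surely, with arrays that depend on $T$. Theorem~\ref{ThmCompare} allows such arrays. Apply~\eqref{Final} to each realization and take expectations.
\end{proof}

\end{document}
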